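\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage[margin=1in]{geometry}
\newcommand{\B}{{\cal B}}
\newcommand{\Eb}{\bar E}
\newcommand{\yb}{\bar y}
\begin{document}

\begin{center}
{\Large\bf A stronger bound on the charged Higgs mass\\[2mm]
from an energy-weighted $\bar B\to X_s\gamma$ rate}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The constraint from $\bar B\to X_s\gamma$ on the two Higgs doublet Model II is derived with the photon spectrum weighted by $E_\gamma-1.8$ GeV. Positivity of the spectrum and the mean photon energy given by the heavy quark expansion turn the weighted rate into an upper bound on the branching ratio above 1.6 GeV. This bound needs no model for the unmeasured part of the spectrum, and it suppresses the region where the background dominates. With the same six measurements and the same Standard Model prediction that give the present limit of 670 GeV, we obtain $M_{H^\pm}>780$ GeV at 95\% C.L. for every $\tan\beta$.
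\end{abstract}

\noindent{\bf PACS} numbers: 14.80.Cp, 12.60.Fr, 13.20.He

\bigskip

The decay $\bar B\to X_s\gamma$ gives the strongest limit on the charged Higgs mass $M_H$ that holds for all $\tan\beta$ in Model II of the two Higgs doublet model (2HDM). Chang and L\"u \cite{CL} obtained $310$--$430$ GeV from the first inclusive measurement, and stressed that a small change in the amplitude moves the limit considerably. The charged Higgs contribution has since been calculated at two \cite{CDGG} and three \cite{HMS} loops. For the branching ratio $\B$ with $E_\gamma>1.6$ GeV, the latest analysis \cite{M26} compares the Standard Model (SM) prediction with the world average,
\begin{equation}
\B^{\rm SM}=3.54\pm0.14,\qquad \B^{\rm exp}=3.49\pm0.19, \label{now}
\end{equation}
and finds $M_H>670$ GeV at 95\% C.L. Throughout, branching ratios are in units of $10^{-4}$ and energies are in GeV. That analysis supersedes the limit of 800 GeV in ref.~\cite{MRS}, which used an interpolation in the charm mass and an average containing a preliminary measurement \cite{B16} that is absent from eq.~(\ref{now}).

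The average in eq.~(\ref{now}) leaves part of the published information unused. Each measurement enters at its lowest photon energy cut, where the background is largest, and is extrapolated to 1.6 GeV with shape function models \cite{BF}. The Belle inclusive result \cite{Belle} has an error of 12\% at 1.7 GeV but only 5\% at 2.0 GeV. Starting from a higher cut, as examined in ref.~\cite{MS}, increases the dependence on the models. One can instead fit the shape function to the spectra \cite{SIMBA}, but that approach has at present larger theoretical errors \cite{M26}.

Here we use the precise part of the data with the help of one calculable number, the mean photon energy. Its heavy quark expansion goes back to Kapustin and Ligeti \cite{KL}, and Bauer \cite{Bauer} used inequalities to bound the effect of a cut on the moments. Our inequality is an elementary one of the Markov type. To our knowledge it has not been used before to determine the rate or to constrain $M_H$.

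We begin with the formulas needed for the 2HDM. In Model II the charged Higgs couples to the quarks through
\begin{equation}
{\cal L}=\frac{g_2}{\sqrt2M_W}\left[\cot\beta\;\bar u_RM_UVd_L+\tan\beta\;\bar u_LVM_Dd_R\right]H^++{\rm h.c.},
\end{equation}
where $V$ is the CKM matrix and $M_{U,D}$ are the diagonal mass matrices. It changes the coefficients of the operators
\begin{equation}
O_7=\frac{e\,m_b}{16\pi^2}\,\bar s_L\sigma^{\mu\nu}b_RF_{\mu\nu},\qquad
O_8=\frac{g_sm_b}{16\pi^2}\,\bar s_L\sigma^{\mu\nu}T^ab_RG^a_{\mu\nu}.
\end{equation}
To first order in these changes, taken at $\mu_0=160$ GeV, one has \cite{M26}
\begin{equation}
\Delta\equiv\B-\B^{\rm SM}=-8.51\,\Delta C_7-2.16\,\Delta C_8 . \label{lin}
\end{equation}
In Model II, $\Delta$ is positive and decreases with $\tan\beta$ \cite{M26}, so a limit found for $\tan\beta\to\infty$ holds for all $\tan\beta$. In that limit $\Delta C_i=C_i^{(0)}+\frac{\alpha_s(\mu_0)}{4\pi}C_i^{(1)}$, with \cite{CDGG}
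\begin{align}
C_7^{(0)}&=y\left[\frac{3-5y}{12\yb^2}+\frac{2-3y}{6\yb^3}\ln y\right],\qquad
C_8^{(0)}=y\left[\frac{3-y}{4\yb^2}+\frac{\ln y}{2\yb^3}\right],\nonumber\\
C_7^{(1)}&=-\frac{4y}{3}\bigg[\frac{4(3-7y+2y^2)}{3\yb^3}L_2+\frac{8-14y-3y^2}{3\yb^4}\ln^2y
-\frac{2(3+y-12y^2+2y^3)}{3\yb^4}\ln y\nonumber\\
&\qquad-\frac{7-13y+2y^2}{\yb^3}\bigg]
+\frac{2y}{9}\left[\frac{21-47y+8y^2}{\yb^3}+\frac{2(8-14y-3y^2)}{\yb^4}\ln y\right]\ln\frac{\mu_0^2}{M_H^2},\nonumber\\
C_8^{(1)}&=-\frac{y}{3}\bigg[\frac{36-25y+17y^2}{2\yb^3}L_2+\frac{19+17y}{\yb^4}\ln^2y
-\frac{3+187y-12y^2+14y^3}{4\yb^4}\ln y\nonumber\\
&\qquad-\frac{3(143-44y+29y^2)}{8\yb^3}\bigg]
+\frac{y}{3}\left[\frac{81-16y+7y^2}{2\yb^3}+\frac{19+17y}{\yb^4}\ln y\right]\ln\frac{\mu_0^2}{M_H^2}.
\end{align}
Here $y=m_t^2(\mu_0)/M_H^2$, $\yb=1-y$ and $L_2={\rm Li}_2(1-1/y)$. Table~1 gives the values for $m_t(\mu_0)=163$ GeV and $\alpha_s(\mu_0)=0.1087$.

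\begin{table}[ht]
\centering
\begin{tabular}{cccccccc}\hline
$M_H$&$y$&$C_7^{(0)}/y$&$C_7^{(1)}/y$&$C_8^{(0)}/y$&$C_8^{(1)}/y$&$\Delta$, one loop&$\Delta$, two loops\\\hline
670&0.05919&$-0.7766$&16.73&$-0.8668$&9.29&0.502&0.419\\
790&0.04257&$-0.8689$&20.13&$-0.9917$&11.69&0.406&0.334\\
850&0.03677&$-0.9111$&21.79&$-1.0495$&12.89&0.368&0.301\\\hline
\end{tabular}
\caption{The charged Higgs contribution for $\tan\beta\to\infty$.}
\end{table}

We now derive the inequality. Let $\B_c$ and $E_c$ be the branching ratio and the mean photon energy above a cut $c$ in the $B$ rest frame, and write $\Eb=E_{1.6}$. For $1.6\le c<\Eb$,
\begin{equation}
\B_c\,\frac{E_c-1.6}{\Eb-1.6}\;\le\;\B\;\le\;\B_c\,\frac{E_c-c}{\Eb-c}. \label{ineq}
\end{equation}
To prove it, split the integral of $E-e$ over the spectrum at $c$. For any constant $e$,
\begin{equation}
(\Eb-e)\,\B=(E_c-e)\,\B_c+\int_{1.6}^{c}(E-e)\,\frac{d\B}{dE}\,dE .
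\end{equation}
The spectrum is nonnegative, so the last term is $\ge0$ for $e=1.6$ and $\le0$ for $e=c$. Division by $\Eb-e>0$ gives eq.~(\ref{ineq}). The two ends are reached when the unmeasured photons all lie at 1.6 GeV or all lie at $c$. Hence no better bound follows from $\Eb$ and the spectrum above $c$ alone.

A lower limit on $M_H$ needs only the upper end. We take $c=1.8$ GeV, the lowest cut common to the Belle \cite{Belle} and BaBar \cite{BaBar} inclusive measurements:
\begin{equation}
\B\le\hat\B\equiv\frac{S}{\Eb-1.8},\qquad S=\int_{1.8}(E-1.8)\,\frac{d\B}{dE}\,dE. \label{hat}
\end{equation}
Little is lost in the inequality, since for $E_{1.8}-\Eb\simeq0.02$ the two ends of eq.~(\ref{ineq}) differ by about 1\%. The gain is in the background. An error in its subtraction enters the usual determination with weight at least one. It enters $\hat\B$ with weight zero below 1.8 GeV, about 0.1 between 1.8 and 1.9 GeV, and about 0.3 between 1.9 and 2.0 GeV.

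Next we calculate $\Eb$, without using any $\bar B\to X_s\gamma$ data. It is defined with the same low cut as $\B^{\rm SM}$, so the same local expansion applies. Put $a=\alpha_s(m_b)/\pi$, $\beta_0=25/3$, $x=1-2E/m_b$ and $\delta=1-3.2/m_b$. For $x>0$ the normalized spectrum of $O_7$ is $[af_1(x)+\beta_0a^2f_2(x)+a^2f_3(x)]/x$, where \cite{LLMW,MM}
\begin{align}
f_1&=\frac43\left[-\Big(1+x-\frac{x^2}{2}\Big)\ln x-\frac74+\frac{3x}{2}+\frac{3x^2}{4}-\frac{x^3}{2}\right],\nonumber\\
f_2&=\frac{2+2x-x^2}{12}\left[3\ln^2x-2{\rm Li}_2(x)-2\ln x\ln(1-x)+\frac{\pi^2}{3}\right]\nonumber\\
&\quad+\left[13-20x+13x^2+6x^3-\frac{18x}{1-x}\right]\frac{\ln x}{36}-\frac{85-66x-21x^2+38x^3}{72},
\end{align}
and $f_3$ is the remaining two-loop term of ref.~\cite{MM}. Including the power corrections \cite{Bauer,BBU}, the mean energy in the pole scheme is
\begin{equation}
\Eb_{77}=\frac{m_b}{2}\left[1-aT_1-\beta_0a^2T_2-a^2T_3\right]+P,\qquad
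P=\frac{\mu_\pi^2-\mu_G^2}{4m_b}-\frac{5\rho_D^3-7\rho_{LS}^3}{12m_b^2}, \label{pole}
\end{equation}
with $T_{1,2}=\int_0^\delta f_{1,2}\,dx$ and $T_3=\int_0^\delta f_3\,dx+T_1\int_\delta^1f_1\,dx/x$. Expanding in $x$ and integrating term by term gives
\begin{equation}
\begin{array}{c|cccc}
\delta&T_1&T_2&f_1(\delta)&f_2(\delta)\\\hline
0.242&0.348&0.587&0.493&0.54\\
0.300&0.372&0.613&0.353&0.37
\end{array} \label{T}
\end{equation}
We shall need $\delta=0.300$. Ref.~\cite{MM} gives $T_3=-0.68$ at $\delta=0.22$, and finds that $a|f_3|/f_1$ is at most about 0.1 for $\alpha_s=0.22$. Between $\delta=0.22$ and $0.30$, $T_1$ grows by 0.036, so the first term of $T_3$ changes by at most about 0.05. The second term falls from 0.092 to 0.049. We therefore use $T_3=-0.7$. An error of 0.1 in it moves $\Eb$ by only 1 MeV.

We pass to the kinetic scheme at $\mu=1$ GeV by the replacements $m_b\to m_b+\Lambda_p+\mu_p^2/(2m_b)$, $\mu_\pi^2\to\mu_\pi^2-\mu_p^2$ and $\rho_D^3\to\rho_D^3-\rho_p^3$, where \cite{kin}
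\begin{equation}
(\Lambda_p,\mu_p^2,\rho_p^3)=\Big(\frac{16\mu}{9},\frac{4\mu^2}{3},\frac{8\mu^3}{9}\Big)\,
a\left[1+\frac{\beta_0a}{2}\Big(\ln\frac{m_b}{2\mu}+k\Big)-a\Big(\frac{\pi^2}{2}-\frac{13}{4}\Big)\right]
\end{equation}
and $k=8/3,\ 13/6,\ 2$ respectively. The semileptonic fit of ref.~\cite{FG} gives
\begin{gather}
m_b=4.573(12),\qquad \mu_\pi^2=0.454(43),\qquad \mu_G^2=0.288(49),\nonumber\\
\rho_D^3=0.176(19),\qquad \rho_{LS}^3=-0.113(90).
\end{gather}
In the lowest-order terms of eq.~(\ref{pole}), $\mu_p^2$ cancels and $\Lambda_p/2+5\rho_p^3/(12m_b^2)$ is left. The one-loop mass shift, $1.924\,a$, also acts on the term $m_bT_1(\delta)$. With $\alpha_s(m_b)=0.22$ we find
\begin{align}
\Eb_{77}&=\frac{m_b}{2}+P+a\Big[0.907-\frac{m_b}{2}T_1\Big]+\beta_0a^2\Big[1.578-\frac{m_b}{2}T_2\Big]\nonumber\\
&\quad-a^2\Big[1.527+\frac{m_b}{2}T_3+0.962\,\big(T_1+(1-\delta)f_1(\delta)\big)\Big]\nonumber\\
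&=2.2865+0.0024+0.0039+0.0072-0.0026=2.297. \label{E77}
\end{align}

Bremsstrahlung through the other operators lowers the mean slightly. It is included in the result of ref.~\cite{LLMW}, which for a cut of 2.0 GeV reads \cite{CLEO}
\begin{equation}
E_{2.0}=\frac{M_B}{2}\Big[1-0.385a-0.620\beta_0a^2-\frac{M_B-m_b}{M_B}\big(1-0.954a-1.175\beta_0a^2\big)+\dots\Big].
\end{equation}
We use this expression only to read off perturbative coefficients. Expansion of eq.~(\ref{pole}) about $m_b=M_B$ shows that they are $T_i$ and $T_i+(1-\delta)T_i'$ at $\delta=0.242$, now summed over the operators. After subtraction of eq.~(\ref{T}), the other operators contribute $(0.037,\,0.033)$ to $(T_1,T_2)$, with slopes $(0.26,\,0.19)$. A linear continuation to $\delta=0.300$ gives $(0.052,\,0.044)$, which shifts the mean by $-0.012$. Thus
\begin{equation}
\Eb=2.285\pm0.017\ {\rm GeV}. \label{Ebar}
\end{equation}

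The error is the sum in quadrature of five parts:
\begin{itemize}
\item 0.006 from $m_b$.
\item 0.004 from the other parameters in $P$.
\item 0.005 for the charm mass and scale dependence of the other operators, which is 40\% of their contribution.
\item 0.010 for omitted higher orders, which is twice the two-loop term of eq.~(\ref{E77}).
\item 0.010 for resolved photons. Their contribution of about 3\% to the rate \cite{M26} would cause this shift if it all lay at the end point.
\end{itemize}
The last three parts are estimates of the same kind as those in $\B^{\rm SM}$.

Two omitted effects can be checked directly. Fermi motion smears the radiative tail across the cut with variance $\mu_\pi^2/12$. If $n$ is the normalized spectrum at the cut, this shifts $\Eb$ by $(\mu_\pi^2/24)[n+(\Eb-1.6)n']$, which is $+0.003$ at one loop. The charged Higgs increases $|C_7|$ and so reduces the share of the other operators, which raises $\Eb$ by about 0.001. Both effects would strengthen our limit. As a further check, the same calculation for a cut of 1.8 GeV and $m_b=4.6$ GeV gives 2.31 GeV, in agreement with the value 2.312 GeV of ref.~\cite{BBU}.

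\begin{table}[ht]
\centering
\begin{tabular}{lcccc}\hline
&$\B_{1.8}$&$\B_{1.9}$&$\B_{2.0}$&$E_{2.0}$\\\hline
Belle \cite{Belle}&$3.36\pm0.282$&$3.21\pm0.194$&$3.02\pm0.149$&$2.334\pm0.0114$\\
BaBar \cite{BaBar}&$3.21\pm0.336$&$3.00\pm0.244$&$2.80\pm0.189$&$2.342\pm0.0137$\\\hline
\end{tabular}
\caption{The inclusive data, with the published errors added in quadrature.}
\end{table}

We turn to the data in Table~2. Evaluating the weight at the centres of the two bins below 2.0 GeV gives
\begin{equation}
S=0.05\,\B_{1.8}+0.10\,\B_{1.9}+(E_{2.0}-1.95)\,\B_{2.0}. \label{S}
\end{equation}
A slope $s$ of the spectrum adds $(0.1)^3s/12$ per bin. The total is below 0.002 even for $s=10$, while the Belle bins give $s\simeq4$, so we neglect it.

The four entries in each row of Table~2 contribute to the error of $S$ the amounts
\begin{equation}
v_{\rm Belle}=(0.0141,0.0194,0.0571,0.0344),\qquad v_{\rm BaBar}=(0.0168,0.0244,0.0740,0.0385),
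\end{equation}
and $\sigma_S^2=\sum_{ij}\rho_{ij}v_iv_j$. For Belle the published correlations are\footnote{The correlations of the rates with the mean energies are printed as positive in ref.~\cite{Belle}, although a background error should make them negative. We keep the printed signs, which give the larger error in eq.~(\ref{S}). The direct form $\B_{1.8}(E_{1.8}-1.8)$ has the error 0.104 if the printed coefficient 0.670 is taken as negative. A positive sign would give 0.22, which exceeds the largest possible value $\sum_iv_i=0.125$.}
\begin{equation}
(\rho_{12},\rho_{13},\rho_{23},\rho_{14},\rho_{24},\rho_{34})=(0.942,\,0.768,\,0.934,\,0.340,\,0.272,\,0.212).
\end{equation}
For BaBar we set all $\rho_{ij}=1$, which gives the largest error that any correlation matrix can give. Then
\begin{equation}
S_{\rm Belle}=1.649\pm0.102,\qquad S_{\rm BaBar}=1.558\pm0.154,
\end{equation}
with the weighted mean $1.621\pm0.085$. The direct form $\B_{1.8}(E_{1.8}-1.8)$, with $E_{1.8}=2.294$ and $2.267$, would give a mean of 1.611 and a slightly stronger limit. From eqs.~(\ref{hat}) and (\ref{Ebar}),
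\begin{equation}
\hat\B=3.342\pm0.175_{\rm exp}\pm0.117_{\Eb}=3.342\pm0.211. \label{pair}
\end{equation}
Taken separately, Belle gives $3.40\pm0.24$ and BaBar gives $3.21\pm0.34$. Their entries in the world average are $3.47\pm0.43$ and $3.32\pm0.35$. Our central values agree with the values 3.43 and 3.21 obtained by dividing $\B_{1.9}$ by the model factor 0.936 of ref.~\cite{BF}, although that factor plays no part in eq.~(\ref{pair}).

The other four measurements do not reach 1.8 GeV. We keep them as they stand in the world average:
\begin{equation}
3.29\pm0.527\ \text{\cite{CLEO}},\quad 3.91\pm1.11\ \text{\cite{BaBarH}},\quad
3.52\pm0.548\ \text{\cite{BaBarS}},\quad 3.75\pm0.394\ \text{\cite{BelleS}}.
\end{equation}
Their weighted mean is $3.588\pm0.265$. Combined with the two old inclusive entries it gives $3.486\pm0.189$, which reproduces eq.~(\ref{now}). Combined in the same way with eq.~(\ref{pair}) it gives
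\begin{equation}
\B^{\rm av}=3.437\pm0.165 . \label{av}
\end{equation}

To set the limit we treat $X=\B^{\rm av}-\B^{\rm SM}$ as Gaussian and add the two errors in quadrature to obtain its width $\sigma$, as in ref.~\cite{MS}. The errors of $\Eb$ and $\B^{\rm SM}$ are thus taken as independent. (Omitted radiation below the peak would raise $\B$ and lower $\Eb$, and these changes partly cancel in $S$.) By eq.~(\ref{hat}) the expectation of $X$ is $\Delta+b$ with $b\ge0$. An upper limit $U$ on this nonnegative quantity is therefore also an upper limit on $\Delta$.

We use the Feldman--Cousins construction \cite{FC,MS}. For $x_0=X/\sigma<0$ and a mean $u\sigma$, the likelihood ratio is $\exp(ux_0-u^2/2)$. It takes the same value at $u+\sqrt{u^2-2ux_0}$. Hence $U=u\sigma$ is fixed by
\begin{equation}
\Phi\big(\sqrt{u^2-2ux_0}\,\big)-\Phi(x_0-u)=0.95,
\end{equation}
where $\Phi$ is the normal distribution function. The inputs of eq.~(\ref{now}) give $x_0=-0.212$, $u=1.754$ and $U=0.414$. By Table~1 this corresponds to 676 GeV, so our procedure reproduces the published limit to 1\%. With eq.~(\ref{av}) we have $x_0=-0.476$ and $u=1.514$, so that
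\begin{equation}
\Delta<0.328\qquad(95\%\ {\rm C.L.}). \label{U}
\end{equation}

By Table~1, eq.~(\ref{U}) corresponds to 800 GeV. We prefer to normalize to the result of ref.~\cite{M26}, which includes the three-loop coefficients, and to take only ratios from Table~1. These ratios are described by
\begin{equation}
M_H>670\ {\rm GeV}\times(0.414/U)^{0.72}, \label{map}
\end{equation}
which gives 793 GeV. The term of about $\Delta^2/(4\B^{\rm SM})$ omitted from eq.~(\ref{lin}) lowers this by 3 GeV. The entire two-loop correction changes the ratio $\Delta(790)/\Delta(670)$ by 1.5\%, or 8 GeV in the limit, and we allow the same amount again for the three-loop correction. Rounding down, we obtain
\begin{equation}
\boxed{M_H>780\ {\rm GeV}\quad\text{at 95\% C.L., for every }\tan\beta .}
\end{equation}

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}\hline
&$\B^{\rm av}$&$\sigma$&$U$&limit\\\hline
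World average \cite{M26}&$3.49\pm0.19$&0.236&0.414&670\\
Present analysis&$3.437\pm0.165$&0.216&0.328&790\\\hline
Eq.~(\ref{pair}) alone&$3.342\pm0.211$&0.253&0.319&810\\
Belle correlations also used for BaBar&$3.421\pm0.160$&0.213&0.307&830\\
Error of ref.~\cite{BelleS} reduced to 0.30&$3.473\pm0.155$&0.209&0.345&760\\
Error of $\Eb$ raised to 0.025&$3.456\pm0.180$&0.228&0.367&730\\
Error of $\Eb$ raised to 0.034&$3.477\pm0.197$&0.241&0.412&670\\\hline
\end{tabular}
\caption{The limit on $M_H$ from eq.~(\ref{map}), to the nearest 10 GeV, before the final allowance for higher orders.}
\end{table}

Table~3 shows how the limit depends on our choices. The third row uses no extrapolation factor at all. The fifth row shows the effect of giving more weight to the Belle sum-of-exclusive measurement, which lies above the average. The improvement does rest on the accuracy of eq.~(\ref{Ebar}), and it would be lost if that error were twice our estimate. About 50 GeV of the gain comes from the smaller error of eq.~(\ref{av}). The rest comes from its lower central value, mainly because the two inclusive measurements now carry more weight.

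The limit applies also to the flipped model, whose quark couplings are those of Model II. We claim no improvement for Model I, where the charged Higgs lowers the rate in the region of interest.

In conclusion, the mean photon energy and the positivity of the spectrum allow the most precise part of the $\bar B\to X_s\gamma$ data to be compared with theory without a shape function extrapolation. The error of the Belle inclusive determination falls from 0.43 to 0.24, and the lower limit on the charged Higgs mass in Model II rises from 670 to 780 GeV. Future measurements could quote the weighted rate $S$ directly, with their selections optimized for it.

\begin{thebibliography}{99}
\bibitem{CL} C.-H. Chang and C. L\"u, hep-ph/9507384.
\bibitem{CDGG} M. Ciuchini, G. Degrassi, P. Gambino and G.F. Giudice, Nucl. Phys. B527 (1998) 21; see also F. Borzumati and C. Greub, Phys. Rev. D58 (1998) 074004.
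\bibitem{HMS} T. Hermann, M. Misiak and M. Steinhauser, JHEP 11 (2012) 036.
\bibitem{M26} M. Misiak et al., arXiv:2608.29863; M. Czaja et al., arXiv:2608.29864.
\bibitem{MRS} M. Misiak, A. Rehman and M. Steinhauser, JHEP 06 (2020) 175.
\bibitem{B16} A. Abdesselam et al. (Belle), arXiv:1608.02344.
\bibitem{BF} O. Buchm\"uller and H. Fl\"acher, Phys. Rev. D73 (2006) 073008.
\bibitem{Belle} A. Limosani et al. (Belle), Phys. Rev. Lett. 103 (2009) 241801; Tables I and II of arXiv:0907.1384.
\bibitem{MS} M. Misiak and M. Steinhauser, Eur. Phys. J. C77 (2017) 201.
\bibitem{SIMBA} F.U. Bernlochner et al. (SIMBA), Phys. Rev. Lett. 127 (2021) 102001.
\bibitem{KL} A. Kapustin and Z. Ligeti, Phys. Lett. B355 (1995) 318.
\bibitem{Bauer} C.W. Bauer, Phys. Rev. D57 (1998) 5611; erratum, D60 (1999) 099907.
\bibitem{BaBar} J.P. Lees et al. (BaBar), Phys. Rev. Lett. 109 (2012) 191801; arXiv:1207.5772.
\bibitem{LLMW} Z. Ligeti, M. Luke, A.V. Manohar and M.B. Wise, Phys. Rev. D60 (1999) 034019.
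\bibitem{MM} K. Melnikov and A. Mitov, Phys. Lett. B620 (2005) 69.
\bibitem{BBU} D. Benson, I.I. Bigi and N. Uraltsev, Nucl. Phys. B710 (2005) 371.
\bibitem{kin} A. Czarnecki, K. Melnikov and N. Uraltsev, Phys. Rev. Lett. 80 (1998) 3189; D. Benson, I.I. Bigi, T. Mannel and N. Uraltsev, Nucl. Phys. B665 (2003) 367.
\bibitem{FG} G. Finauri and P. Gambino, JHEP 02 (2024) 206.
\bibitem{CLEO} S. Chen et al. (CLEO), Phys. Rev. Lett. 87 (2001) 251807.
\bibitem{BaBarH} B. Aubert et al. (BaBar), Phys. Rev. D77 (2008) 051103.
\bibitem{BaBarS} J.P. Lees et al. (BaBar), Phys. Rev. D86 (2012) 052012.
\bibitem{BelleS} T. Saito et al. (Belle), Phys. Rev. D91 (2015) 052004.
\bibitem{FC} G.J. Feldman and R.D. Cousins, Phys. Rev. D57 (1998) 3873.
\end{thebibliography}

\end{document}
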